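# A short construction of compact mean curvature flows that become singular with bounded mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Liu's theorem that, for every $n\ge 8$, there is a compact embedded mean curvature flow in $\mathbb R^n$ that becomes singular while its mean curvature stays bounded. The main new step is a maximum principle for $H/\langle X,\nu\rangle$. It controls everything below the parabolic scale, so no asymptotic analysis of the flow at the curvature scale is needed.

## 1. Introduction

At the first singular time of a compact mean curvature flow, the second fundamental form $A$ blows up [Hui]. Must the mean curvature $H$ blow up too [Ma, Open Problem 2.4.10]? Li and Wang [LW] proved that it must for embedded surfaces in $\mathbb R^3$.

In even dimensions $n\ge8$, Velázquez [V] constructed noncompact flows with singularities modelled on the Simons cone. Guo and Sesum [GS] obtained smooth asymptotics for these flows, and Stolarski [St] proved that infinitely many of them have bounded $H$. Liu [Liu, Theorem 1.4] obtained compact examples in every dimension $n\ge8$. We prove Liu's theorem in the following form.

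**Theorem.** *Let $n\ge8$ and $l\ge4$ be integers. There is a smooth mean curvature flow $(M_t)_{-1\le t<0}$ of compact embedded hypersurfaces in $\mathbb R^n$, diffeomorphic to $S^{n-1}$, such that*
$$\max_{M_t}|H|\le1\qquad\text{and}\qquad \max_{M_t}|A|\ge|t|^{-l/4}\qquad\text{for all }t\in[-1,0).$$

### What is new

The contribution is the proof. The argument of [Liu], which relies on [V, GS, St] for several steps, has three difficult parts:

1. pointwise estimates for a Bessel heat kernel and for eigenfunction series;
2. matched barriers and smooth convergence to a minimal hypersurface at the curvature scale;
3. a blow-up argument for $H$, based on two Liouville theorems for ancient solutions.

The later work known to me keeps this structure. Huang [Hua] follows [GS] for more general cones. Stolarski and Su [SS] bound $H$ for Lagrangian flows by blow-up and Liouville theorems.

Here parts 2 and 3 are replaced by one inequality,
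$$|H|\le C\langle X,\nu\rangle/|t|\qquad\text{for } |X|\lesssim\sqrt{|t|}.$$
On each time slice, it confines the profile curve to an explicit region of a phase plane (Lemma 1). That confinement is what the maximum principle needs in order to preserve the inequality (Lemma 8). The inequality then rules out an early singularity, supplies the inner boundary estimate for the linear analysis, and bounds $H$. Part 1 is replaced by a scalar ODE for each Fourier coefficient and the Arzelà–Ascoli theorem. We do not recover the finer asymptotics of [V, GS, Liu], which the theorem does not require.

The ansatz is due to Velázquez, following Herrero and Velázquez [HV]: perturb a minimal cone by an eigenfunction, cap it with a minimal hypersurface, and adjust finitely many parameters. The form of our outer barrier also comes from [V]. We adjust the parameters by Ważewski's retraction argument [W], as is done for instance in [LZ]. Lemma 1 is in the spirit of the phase-plane and subcalibration arguments of [BDG, Da, DP]. The evolution equation of $\langle X,\nu\rangle$ was used for star-shaped flows by Smoczyk [Sm].

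### Standard facts used

Write the flow as $\partial_tX=H\nu$. Put $S=\langle X,\nu\rangle$ and $\square=\partial_t-\Delta$. A compact embedded hypersurface has a unique smooth flow. The flow stays embedded, keeps its symmetries, depends smoothly on the initial data, and continues as long as $|A|$ is bounded. Moreover,
$$\square H=|A|^2H,\quad \square S=|A|^2S+2H,\quad \square|X|^2=-2(n-1),\quad \square|A|^2\le2|A|^4. \tag{1}$$
See [Hui, Ma, Sm]. Beyond this we use only textbook tools: basic ODE theory, elliptic regularity, the maximum principle, the local Schauder estimate stated in (18), completeness of the Laguerre polynomials, and the fact that a ball does not retract onto its boundary.

## 2. Profile curves

Put
$$a=\lfloor n/2\rfloor-1,\quad b=\lceil n/2\rceil-1,\quad N=a+b=n-2,\quad c=\tfrac{N+1}2,$$
$$\sigma=1/c,\qquad \alpha=3-2\sigma,\qquad \beta=3-\sigma.$$
Note that $1+\alpha=2N/c$. The polynomial $q(z)=z^2-(N-1)z+N$ has $q(1)>0$ and $q(2),q(3)\le0$. So its roots $\gamma,\bar\gamma$ satisfy
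$$1<\gamma\le2<\alpha<\beta<3\le\bar\gamma,\qquad \gamma+\bar\gamma=N-1.$$

Our hypersurfaces have the form $\{(\mathbf x,\mathbf y)\in\mathbb R^{a+1}\times\mathbb R^{b+1}:(|\mathbf x|,|\mathbf y|)\in\Gamma\}$. The *profile curve* $\Gamma$ starts horizontally at a *tip* $(0,y_0)$, with $y_0>0$. It lies in the open first quadrant except at its endpoints.

Let $s$ be arclength from the tip and $(\cos\phi,\sin\phi)$ the unit tangent. Put $\nu=(-\sin\phi,\cos\phi)$ and $k=\phi_s$. The principal curvatures are $k$, $\sin\phi/x$ and $-\cos\phi/y$, and
$$H=k+a\frac{\sin\phi}x-b\frac{\cos\phi}y,\qquad\text{so}\qquad (x^a\sin\phi)_s=x^ax_s\Big(H+b\frac{\cos\phi}y\Big). \tag{2}$$

Let $(\rho,\theta)$ be polar coordinates, and put $\psi=\theta-\phi$ and $E(\theta)=a\tan\theta-b\cot\theta$. Then
$$\rho_s=\cos\psi,\qquad \rho\theta_s=-\sin\psi,\qquad S=\rho\sin\psi,\qquad S_s=-k\rho\cos\psi, \tag{3}$$
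and (2) gives
$$\rho k=\rho H+N\sin\psi-E\cos\psi,\qquad \rho\psi_s=E\cos\psi-2c\sin\psi-\rho H. \tag{4}$$
The increasing function $E$ vanishes at the angle $\theta_0$ with $\cos^2\theta_0=a/N$, and $E'(\theta_0)=2N$. The ray $\theta=\theta_0$ generates a minimal cone.

By the *graph* of $u(r)$ we mean the curve $(x,y)=(r\cos\theta_0,\ r\sin\theta_0+u(r))$. On a graph,
$$u/r=\cos\theta_0(\tan\theta-\tan\theta_0),\qquad u_r=\cos\theta_0(\tan\phi-\tan\theta_0), \tag{5}$$
$$S=(u-ru_r)\cos\phi,\qquad H=(L_uu)\cos\phi, \tag{6}$$
where
$$L_uf=\frac{f_{rr}}{1+2u_r\sin\theta_0+u_r^2}+\frac Nrf_r+\frac{N}{1+u/(r\sin\theta_0)}\,\frac f{r^2}.$$
The flow equation is $u_t=L_uu$. Its linearization at the cone is $u_t=Lu$, where
$$L=\partial_r^2+\frac Nr\partial_r+\frac N{r^2},\qquad Lr^{-z}=q(z)r^{-z-2}.$$

We use the pointwise quantities
$$[f]=|f|+r|f_r|+r^2|f_{rr}|,\qquad [f]_3=[f]+r^3|f_{rrr}|,$$
which are unchanged by rescaling the variable. Where $[u]/r$ is small,
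$$|L_uu-Lu|\le C[u]^2/r^3,\qquad |H|\le C[u]/r^2,\qquad |A|\le C/r. \tag{7}$$

**Lemma 1 (almost minimal arcs).** *There is $\kappa=\kappa(n)\in(0,\frac16]$ with the following property. Suppose that $S>0$ and $\rho^2|H|\le\kappa S$ on an arc starting at the tip. Then, away from the tip:*

(a) *$\theta>\theta_0$, $0<\psi<\pi/2$ and $c\tan\psi<E(\theta)$. In particular, $\rho$ increases and the arc is the graph of a positive function.*

(b) *$\rho^{1+\alpha}(\sin^2\theta-\sin^2\theta_0)$ increases along the arc.*

(c) *$\langle\nabla\log S,\nabla\rho^2\rangle\ge-N$.*

(d) *$|A|\le C(n)/y_0$.*

*Proof.* By the arithmetic–geometric mean inequality and $a(b-1)\ge b(a-1)$,
$$E'-E^2=N+2ab-a(a-1)\tan^2\theta-b(b-1)\cot^2\theta\le N+2b<c^2.$$
For $n=8$ the last inequality reads $12<49/4$. For $n\ge9$ it follows from $N+2b\le2n-3<(n-1)^2/4$. Also $E'/(c^2+E^2)\to1/a<1$ as $\theta\to\pi/2$. We can therefore fix $\kappa\in(0,\frac16]$ with
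$$E'<(1-\kappa/c)(c^2+E^2)\quad\text{on }[\theta_0,\pi/2).$$

(a) The hypothesis says that $\sin\psi>0$ and $\rho|H|\le\kappa\sin\psi$. At the tip, $\psi=\pi/2$, and (2) gives $\rho k=(\rho H+b)/(a+1)$. By (4), the limit of $E\cos\psi$ at the tip is
$$N-\frac b{a+1}+\frac a{a+1}\rho H\ \ge\ N-1-\kappa\ >\ c.$$
So $E\cos\psi>c\sin\psi$ near the tip. Suppose equality holds at some first point. Up to and including that point, $E$ and $\cos\psi$ cannot vanish, so both are positive. At that point, (4) gives $\rho\psi_s\le-(c-\kappa)\sin\psi$, and $\sec^2\psi=1+E^2/c^2$. Hence
$$\rho\,(E-c\tan\psi)_s\ge\big((1-\kappa/c)(c^2+E^2)-E'\big)\sin\psi>0.$$
This is impossible at a first zero of $E-c\tan\psi$. The arc is a graph because $|\phi|=|\theta-\psi|<\pi/2$.

(b) The logarithmic $\theta$-derivative of $\sin^2\theta-\sin^2\theta_0$ is $2N/E$. So the logarithmic $s$-derivative of the stated quantity is
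$$\frac{2N}{\rho}\Big(\frac{\cos\psi}c-\frac{\sin\psi}E\Big)>0.$$

(c) By (4) and (a), $\rho k\le(N-c+\kappa)\sin\psi\le\frac N2\sin\psi$. By (3), the inner product equals $-2\rho k\cos^2\psi/\sin\psi$.

(d) By (a), $y\ge y_0\sin\theta_0$ and $|H|\le1/y_0$. Integrating the second identity in (2) gives $|\sin\phi|/x\le C/y_0$. The first identity then bounds $k$. ∎

To build the initial data we need the classical minimal hypersurfaces asymptotic to the cone [BDG, Da]. The required properties follow from Lemma 1.

**Lemma 2 (minimal caps).** *For small $\varepsilon>0$ there are functions $U_\varepsilon:[0,\infty)\to(0,\infty)$ whose graphs generate smooth minimal hypersurfaces with $S>0$, such that*
$$[U_\varepsilon]_3\le C\varepsilon r^{-\alpha}\ \text{ on }(0,1],\qquad U_\varepsilon/\varepsilon\to r^{-\gamma}\ \text{ in }C^2_{\rm loc}(0,\infty)\text{ as }\varepsilon\to0.$$

*Proof.* Solve $H=0$ from the tip $(0,1)$. A local solution is obtained by applying the contraction principle to the integrated form of (2). The resulting hypersurface is smooth by elliptic regularity.

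Lemma 1 applies as long as $S>0$, and it keeps the curve away from the axes. At a first zero of $S$ we would have $\psi=0$ and $\theta\ge\theta_0$. If $\theta>\theta_0$, then $\psi_s>0$ by (4), which is impossible. If $\theta=\theta_0$, the curve would be the ray, by ODE uniqueness. So the curve exists and has $S>0$ for all $s\ge0$.

The variable $\int ds/\rho$ tends to infinity, since $\rho\le1+s$. In this variable $(\theta,\psi)$ solves an autonomous system, and $\theta$ decreases. On the limit set, which is invariant, $\theta$ is constant. This forces $\psi=0$ and then $E=0$. Thus $(\theta,\psi)\to(\theta_0,0)$, and the curve is the graph of a function $U>0$ on $[0,\infty)$ with $U/r\to0$ and $U'\to0$.

Put $z=-rU'/U$. As $r\to\infty$, (5) and Lemma 1(a) give
$$0<1+z=\frac{\tan\theta-\tan\phi}{\tan\theta-\tan\theta_0}\le\frac{E'(\theta_0)}c+o(1)=1+\alpha+o(1).$$
The equation $L_UU=0$ then gives $rz'=q(z)+o(1)$. Since $q>0$ on $[-1,\gamma)$ and $q<0$ on $(\gamma,\beta]$, we get $z\to\gamma$. In particular $r^\alpha U$ is eventually increasing. The equation and its derivative also give $r^2U''/U\to\gamma(\gamma+1)$ and $[U]_3\le CU$.

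Set $U_\varepsilon(r)=\lambda U(r/\lambda)$, with $\lambda$ chosen so that $U_\varepsilon(1)=\varepsilon$. Since $U/r$ decreases from $\infty$ to $0$, this determines $\lambda$, and $\lambda\to0$ as $\varepsilon\to0$. Both claims follow. ∎

## 3. Good times and initial data

### The model solution

For $-1\le t<0$ put $\xi=r/\sqrt{|t|}$ and $\tau=-\log|t|$. Let $\mathsf L_j$ be the Laguerre polynomials with parameter $\frac{N-1}2-\gamma>0$, normalized by $\mathsf L_j(0)=1$. The functions
$$e_j(\xi)=\xi^{-\gamma}\mathsf L_j(\xi^2/4),\qquad j\ge0,$$
form a complete orthogonal system in $\mathcal H=L^2((0,\infty),\xi^Ne^{-\xi^2/4}d\xi)$ [Sz, §§5.1, 5.7]. The operator $L-\frac\xi2\partial_\xi$, with $L$ acting in $\xi$, is formally symmetric in $\mathcal H$. Laguerre's equation says that
$$(L-\tfrac\xi2\partial_\xi)e_j=(\tfrac\gamma2-j)e_j. \tag{8}$$
Put $D=2l-\gamma\ge6$ and $m=D+\sigma$. By (8),
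$$P(r,t)=|t|^{D/2}e_l(\xi)$$
solves $P_t=LP$. It equals $r^{-\gamma}$ times a homogeneous polynomial of degree $l$ in $(r^2,t)$.

### Two barriers

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Choose $C_0\ge1$ such that $[e_l-\xi^{-\gamma}]\le C_0\xi^{2-\gamma}$ on $(0,1]$, and such that
$$[\chi(r/r_0)f]+[(1-\chi(r/r_0))f]\le C_0[f]\qquad\text{for all $f$ and all $r_0>0$.}$$
Put
$$C_1=2C_0^2,\qquad \Lambda=NC_1+1,\qquad K=\Lambda^2/\kappa,\qquad \delta=\sqrt{\kappa/(4\Lambda)}.$$

The first barrier is
$$G=\frac{2\Lambda}{|t|}-\frac{K\rho^2}{t^2}.$$
It satisfies
$$G\le\frac{2\Lambda}{|t|}\ \text{ and }\ \rho^2G\le\kappa\ \text{ everywhere},\qquad G\ge\frac\Lambda{|t|}\ \text{ if }\rho\le2\delta\sqrt{|t|}. \tag{9}$$

For the second barrier, put $B=q(-m)+1$. Fix a smooth positive function $\omega(\xi)$ with $\omega(\delta)=\delta^{2-\gamma}$ that equals $\xi^{-\beta}$ near $0$ and $\xi^m-B\xi^{m-2}$ near $\infty$. Note that $\omega\in\mathcal H$. Put
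$$w=|t|^{m/2}\omega(\xi).$$
For small $\xi$ and for large $\xi$, respectively,
$$(\partial_t-L)w=\Big(-q(\beta)-\frac{m+\beta}2\xi^2\Big)\frac w{r^2},\qquad (\partial_t-L)w=r^{m-2}+B\,q(2-m)|t|r^{m-4}.$$
Since $q(\beta)<0<q(2-m)$, there are $c_0>0$ and a compact interval $I\subset(0,\infty)$ such that
$$(\partial_t-L)w\ge c_0w/r^2\qquad\text{for }\xi\notin I. \tag{10}$$

### The large parameter

From now on $R$ is sufficiently large, depending only on $n$ and $l$. Constants $C$ are independent of $R$, of time, and of the parameter $\mathbf p$ introduced below. The symbol $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, uniformly in space, time and $\mathbf p$. Put
$$\varepsilon=R^{-m},\qquad \eta=R^{-\sigma/2},\qquad \Omega=\{(r,t):-1\le t<0,\ |t|/R\le r\le R\}.$$

Let $d=(r^2+|t|)^{1/2}$ and $\bar w=(R/d)^\sigma w$. The weight $w$ is comparable to $d^m(d/r)^\beta$. On $\Omega$ we have $d^2\le2Rr$, and therefore
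$$w+[P]\le C\bar w,\qquad \frac{\varepsilon\bar w^2}{rw}\le CR^{-m}\Big(\frac Rd\Big)^{2\sigma+\beta+1}d^{m-1}=\frac CR\Big(\frac dR\Big)^{D-5}\le\frac CR. \tag{11}$$

**Definition.** A time $t\in[-1,0)$ in the interval of smooth existence of a flow is *good* if the following hold.

- **(G1)** An initial arc of the profile curve is the graph of a smooth function $u(\cdot,t)$ on $[0,R]$.
- **(G2)** The function $h=u/\varepsilon-P$ satisfies $[h]<w$ for $|t|/R\le r\le R$.
- **(G3)** On the *inner arc* $0\le r\le\delta\sqrt{|t|}$, we have $S>0$ and $|H|<GS$.

These are open conditions on the time and the initial data. At a good time, Lemma 1 applies to the inner arc, by (9). Also, (11) and (7) give the following bounds on $\Omega$:
$$[u]\le C\varepsilon\bar w\le\frac{Cr}R,\qquad |A|\le\frac Cr,\qquad |(\partial_t-L)h|\le\frac CR\,\frac w{r^2}. \tag{12}$$

At a good time we define
$$\Theta=\chi(Rr/|t|)\big(1-\chi(2r/R)\big),\qquad v(\xi,\tau)=|t|^{-m/2}\,\Theta h,$$
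$$v_j=\langle v,e_j\rangle_{\mathcal H},\qquad \mathbf v=(v_0,\dots,v_l).$$
Extended by zero, $v(\cdot,\tau)$ is smooth and compactly supported in $(0,\infty)$. It satisfies $[v]\le C\omega$.

The next lemma provides the initial and boundary conditions for (G3).

**Lemma 3.** *Put $u_*=\varepsilon|t|^lr^{-\gamma}$. Suppose that $[u-u_*]\le C_1\xi^2u_*$ at a point of $\Omega$ with $\xi\le\delta$. Then $S>0$ and $|H|<GS$ at that point. The hypothesis holds at $\xi=\delta$ whenever $[h]\le w$ there.*

*Proof.* Since $C_1\delta^2\le1$, we have $u-ru_r\ge u_*$ and $[u]\le Cu_*$. Since $r\ge|t|/R$,
$$|t|u_*/r^3\le R^{\gamma+3-m}|t|^{l-2-\gamma}\le1/R.$$
In particular $[u]/r\le C/R$, so $\rho\le2r$. Now $Lu_*=0$, (7) and (9) give
$$|L_uu|\le\frac{N[u-u_*]}{r^2}+\frac{Cu_*^2}{r^3}\le\Big(NC_1+\frac CR\Big)\frac{u_*}{|t|}<\frac{\Lambda u_*}{|t|}\le G\,(u-ru_r).$$
The first claim follows from (6). For the second, at $\xi=\delta$ we have $[\varepsilon P-u_*]\le C_0\delta^2u_*$ and $\varepsilon w\le\delta^2u_*$. ∎

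**Lemma 4 (initial data).** *There is a smooth family of embedded spheres $M^{\mathbf p}_{-1}$, indexed by $\mathbf p\in\mathbb R^{l+1}$ with $|\mathbf p|\le\eta$, such that the time $-1$ is good and, at that time,*
$$\mathbf v=\mathbf p,\qquad [h]_3\le o(1)\,w\quad\text{on }(0,R]. \tag{13}$$
*Beyond the point $r=R/8$, the profile curve follows the ray up to $r=4R$, and $|A|\le C/R$ on the whole part beyond $r=R/8$.*

*Proof.* By Lemma 2 we can choose $r_0=r_0(R)\ge1/R$, tending to $0$ so slowly that $[U_\varepsilon/\varepsilon-r^{-\gamma}]\le r^{2-\gamma}$ on $[r_0,1]$. Put
$$\bar u=\big(1-\chi(r/r_0)\big)U_\varepsilon+\chi(r/r_0)\big(1-\chi(r/\sqrt R)\big)\,\varepsilon e_l(r).$$
The quantity $[\bar u/\varepsilon-e_l]_3$ vanishes on $[2r_0,\sqrt R]$. For $r\le2r_0$ it is at most $Cr^{-\alpha}\le Cr_0^\sigma\omega$. For $r\ge\sqrt R$ it is at most $Cr^D\le CR^{-\sigma/2}\omega$. So it is $o(1)\omega$ everywhere, and the coefficients $\bar v_0,\dots,\bar v_l$ belonging to $\bar u$ are $o(1)$.

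The $e_j$ are linearly independent on $(1,2)$. So we can fix $\zeta_0,\dots,\zeta_l\in C_c^\infty(1,2)$ with $\langle\zeta_i,e_j\rangle_{\mathcal H}=\delta_{ij}$ for $i,j\le l$. Then
$$u(\cdot,-1)=\bar u+\varepsilon\sum_{j=0}^l(p_j-\bar v_j)\zeta_j$$
satisfies (13), and hence (G2).

On $[r_0,\delta]$, the choice of $C_0$ gives $[u-u_*]\le(C_0+C_0^2)r^2u_*$. So (G3) holds there by Lemma 3. On $[0,r_0]$ we have $H=0$ and $S>0$. We also have $G>0$ there, because $G>0$ at $r_0$ and $\rho$ increases. This proves (G3).

To close the curve, fix a path that follows the ray from the origin to $r=5$ and then drops vertically to the $x$-axis. Round its corner within $r>4$ and dilate it by $R$. Finally, replace the part $r\le R$ by the graph of $u(\cdot,-1)$, which vanishes for $r\ge2\sqrt R$. ∎

From now on $M_t=M_t^{\mathbf p}$ is the flow of one of these spheres.

## 4. Estimates

**Lemma 5 (one good time).** *At a good time $t$:*

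(a) *$S\le CR^{-1}|t|^{l/4}$ on the inner arc, and $|H|\le C/R$ for $0\le r\le R$.*

(b) *$[h]\le CR^{-\sigma}w$ for $|t|/R\le r\le2|t|/R$.*

(c) *For every $j\ge0$,*
$$\Big|\frac{dv_j}{d\tau}-\Big(l-j+\frac\sigma2\Big)v_j\Big|\le C(j)R^{-\sigma}. \tag{14}$$

*Proof.* Define a length $\lambda$ by $\lambda^{1+\alpha}=\varepsilon|t|^{(D+\alpha)/2}$. Since $1+\alpha<4$ and $D+\alpha>2l$, we have $\lambda\le R^{-1}|t|^{l/4}$.

At the end of the inner arc, (G2) gives $u\le C\varepsilon|t|^{D/2}$. So $\rho^{1+\alpha}(\theta-\theta_0)\le C\lambda^{1+\alpha}$ there. By Lemma 1(b), this holds on the whole inner arc with a larger $C$. Lemma 1(a) gives $\psi\le C(\theta-\theta_0)$. Hence
$$(\theta-\theta_0)+\psi\le C(\lambda/\rho)^{1+\alpha}\qquad\text{on the inner arc.} \tag{15}$$

(a) By (15), on the inner arc
$$S=\rho\sin\psi\le C\rho\min\{1,(\lambda/\rho)^{1+\alpha}\}\le C\lambda.$$
Since $l\ge4$, (G3) gives $|H|\le C\lambda/|t|\le C/R$ there. On the rest of the graph, $r$ is comparable to $d$. There (7) and (12) give
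$$|H|\le C\varepsilon\bar w/r^2\le CR^{-2}(d/R)^{D-2}\le CR^{-2}.$$

(b) In this range $u/r$ and $u_r$ are small, by (12), and $\rho\ge r$. So (5) and (15) give $|u|+r|u_r|\le C\lambda^{1+\alpha}r^{-\alpha}$. By (6), (9) and (G3), we have $r^2|L_uu|\le u-ru_r$. This gives the same bound for $r^2|u_{rr}|$. Since also $[P]\le C|t|^{D/2}\xi^{-\gamma}$, we obtain
$$[h]\le C|t|^{D/2}\xi^{-\alpha}\le C(r/|t|)^\sigma w\le CR^{-\sigma}w.$$

(c) The terms of $(\partial_t-L)(\Theta h)$ that contain derivatives of $\Theta$ are bounded by $C[h]/r^2$. They are supported where (b) applies or where $\xi\ge r\ge R/2$. In the second case, $[h]\le w\le2\xi w/R$. Together with (12), this gives
$$v_\tau=\big(L-\tfrac\xi2\partial_\xi+\tfrac m2\big)v+f,\qquad |f|\le CR^{-\sigma}(1+\xi)\,\xi^{-2}\omega.$$
Take the inner product with $e_j$, integrate by parts, and use (8). The integral bounding $\langle f,e_j\rangle_{\mathcal H}$ converges at $0$ because
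$$N-2-\beta-\gamma=\bar\gamma-\beta-1>-1.$$
This proves (14). ∎

### The Schauder estimate

For a point $(r_1,t_1)$, let
$$Q=\big\{|r-r_1|\le r_1/4,\ \ \max(-1,\,t_1-r_1^2/16)\le t\le t_1\big\}. \tag{16}$$
Let $\|\cdot\|_Q$ be the parabolic Hölder norm $C^{1/2,1/4}$ on $Q$ in the variables $(r/r_1,t/r_1^2)$.

Suppose that $u_t=L_uu$ on $Q$, with $|u|/r+|u_r|$ small and $[u]/r\le C$. Then $r^2|u_t|\le C[u]$, and
$$\|u/r\|_Q+\|u_r\|_Q\le C\sup_Q\,[u]/r. \tag{17}$$
To bound $u_r(r,t)-u_r(r,t')$ here, compare $u_r$ with a spatial difference quotient of step $|t-t'|^{1/2}$.

So the rescaled operator $\partial_t-L_u$ is uniformly parabolic, with uniformly Hölder coefficients. The local Schauder estimate, in the interior and up to the initial time [LSU, Ch. IV, §10], gives for every smooth $f$
$$[f](r_1,t_1)\le C\Big(\sup_Q|f|+r_1^2\|(\partial_t-L_u)f\|_Q+\sup_{Q\cap\{t=-1\}}[f]_3\Big). \tag{18}$$
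The last term is omitted if $Q$ does not meet $\{t=-1\}$.

**Lemma 6 (the far region).** *Let $-1<T\le0$, and suppose that all times in $[-1,T)$ are good. At these times, $|A|\le C/R$ on the whole part of $M_t$ beyond the point $r=R/8$ of the graph. Moreover, $[h]\le CR^{-\sigma}w$ for $R/2\le r\le R$.*

*Proof.* On this part, $|A|\le C/R$ holds initially by Lemma 4, and on the boundary by (12). The time interval has length at most $1$ and $R$ is large. So $\square|A|^2\le2|A|^4$ and the maximum principle give the first claim.

Follow the points that start on the ray with $R/4\le r\le3R$. Their speed is at most $C/R$, so they stay in this part and move by at most $C/R$. Arclength between them changes by a factor $1+O(R^{-2})$.

A unit segment of the ray therefore becomes an arc whose chord differs from the original by $O(1/R)$, and along which the tangent turns by $O(1/R)$. Hence $\phi=\theta_0+O(1/R)$. It follows that the graph extends to $r=2R$, and that
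$$|u|+|u_r|+|u_{rr}|\le C/R\qquad\text{on }[R/3,2R].$$

Apply (18) to $f=u$, which vanishes initially on this interval. We get $[u]\le C/R$ on $[R/2,R]$. There $[h]\le CR^{m-1}+CR^D\le CR^{-\sigma}w$. ∎

**Lemma 7 (improving (G2)).** *Suppose that all times in $[-1,T)$ are good and satisfy $|\mathbf v|\le\eta$. Then $[h]\le o(1)\,w$ on $\Omega\cap\{t<T\}$, uniformly in $T$.*

*Proof.* **Step 1: $|h|\le o(1)w$ for $\xi\in I$.** For $j\le l$ we have $|v_j|\le\eta=o(1)$. For each fixed $j>l$, the coefficient $l-j+\sigma/2$ in (14) is less than $-1/2$. So, by (13),
$$|v_j(\tau)|\le|v_j(0)|+2C(j)R^{-\sigma}=o(1).$$

Now take any sequence $R_i\to\infty$, with any parameters and times as in the hypothesis. The corresponding functions $v(\cdot,\tau_i)$ satisfy $[v]\le C\omega$. By Arzelà–Ascoli, a subsequence converges locally uniformly on $(0,\infty)$. By dominated convergence, it also converges in $\mathcal H$. The limit is orthogonal to every $e_j$, so it is zero.

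Hence $\sup_I|v|=o(1)$. Since $\Theta=1$ for $\xi\in I$ when $R$ is large, the claim follows.

**Step 2: $|h|\le o(1)w$ everywhere.** For $t_1<T$, let $\mu$ be the maximum of $|h|/w$ on $\Omega\cap\{t\le t_1\}$. We have $\mu=o(1)$ if the maximum is attained

- at $t=-1$, by (13);
- at $r=|t|/R$, by Lemma 5(b);
- at $r=R$, by Lemma 6;
- at a point with $\xi\in I$, by Step 1.

At any other maximum point, (10) and (12) give, for the appropriate sign,
$$0\le(\partial_t-L)(\pm h-\mu w)\le(C/R-c_0\mu)\,w/r^2.$$
So $\mu\le C/R$ in that case.

**Step 3: derivatives.** By Lemmas 5(b) and 6, it suffices to consider points with $2|t_1|/R\le r_1\le R/2$. The cylinder (16) then lies in $\Omega$, and $r$, $d$, $w$ and $\bar w$ vary by bounded factors on it.

We have $(\partial_t-L_u)h=(L_u-L)P$. The explicit form of $P$ gives $\|P\|_Q+\|r^2P_{rr}\|_Q\le C\bar w$. By (17), (12) and (11),
$$r_1^2\|(L_u-L)P\|_Q\le C\varepsilon\bar w^2/r_1\le Cw/R.$$
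Now apply (18) to $f=h$, using Step 2 and (13). ∎

**Lemma 8 (continuation).** *Let $-1<T<0$. Suppose that all times in $[-1,T)$ are good and satisfy $|\mathbf v|\le\eta$. Then the flow extends smoothly past $T$, and $T$ is good.*

*Proof.* At the tip, $S=y_0$ and $H=\dot y_0$. So (G3) gives $|\dot y_0|\le2\Lambda y_0/|t|$, and $y_0$ has a positive lower bound on $[-1,T)$. Lemma 1(d), (12) and Lemma 6 now bound $|A|$ on all of $M_t$, uniformly for $t<T$. Hence the flow extends past $T$.

By (12) and Lemma 7, the piece $|T|/R\le r\le R$ is still a graph at time $T$, and $[h]\le w/2$ on it. By Lemma 3, the strict inequalities in (G3) hold at the endpoint $\xi=\delta$ of the inner arc for all $t\le T$.

On the inner arc, (1) and (G3) give $\square S\ge-4\Lambda S/|T|$. By the maximum principle, $S>0$ there up to and including time $T$. By continuity, $|H|\le GS$ at time $T$. So Lemma 1 applies at that time. In particular the inner arc is a graph, and (G1) and (G2) hold.

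It remains to show that the inequality $|H|\le GS$ is strict. Put
$$g=H/S,\qquad \mathcal D=\square-2\langle\nabla\log S,\nabla\,\cdot\,\rangle.$$
By (1) and Lemma 1(c),
$$\mathcal Dg=-2g^2,\qquad \mathcal D\rho^2\le-2(N+1)+2N=-2.$$
On the inner arc $G\ge0$, so $K\rho^2\le2\Lambda|t|$. Since $K\ge6\Lambda^2$,
$$\mathcal DG=\frac{2\Lambda}{t^2}-\frac{2K\rho^2}{|t|^3}-\frac K{t^2}\mathcal D\rho^2\ \ge\ \frac{2K-2\Lambda}{t^2}\ >\ \frac{8\Lambda^2}{t^2}\ \ge\ 2g^2.$$
Thus $\mathcal D(G\pm g)>0$.

A zero of $G\pm g$ at time $T$ would be a first zero, at an interior point of the region of $M_T$ generated by the inner arc. (Points over the tip are interior.) At such a point $\mathcal D(G\pm g)\le0$, a contradiction. So (G3) holds at time $T$. ∎

## 5. Proof of the theorem

Fix $R$ large. By (14), at any good time with $|\mathbf v|=\eta=R^{-\sigma/2}$,
$$\frac12\frac d{d\tau}|\mathbf v|^2\ge\frac\sigma2\eta^2-CR^{-\sigma}\eta>0. \tag{19}$$

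For $|\mathbf p|\le\eta$, let $T(\mathbf p)$ be the supremum of those $T\in[-1,0)$ for which all times in $[-1,T]$ are good for $M_t^{\mathbf p}$ and satisfy $|\mathbf v|\le\eta$.

Suppose that $T(\mathbf p)<0$ for every $\mathbf p$. By Lemmas 4 and 8, the time $T(\mathbf p)$ is good, and so are slightly later times. Hence $|\mathbf v|=\eta$ at $T(\mathbf p)$. By (19), $|\mathbf v|<\eta$ before that time and $|\mathbf v|>\eta$ immediately after it.

Goodness is an open condition, and the flow depends continuously on $\mathbf p$. It follows that $T$ is continuous. Moreover, $T(\mathbf p)=-1$ when $|\mathbf p|=\eta$, by (13) and (19). So
$$\mathbf p\longmapsto\mathbf v\big|_{t=T(\mathbf p)}$$
is a retraction of the ball $\{|\mathbf p|\le\eta\}$ onto its boundary. This is impossible.

Therefore $T(\mathbf p)=0$ for some $\mathbf p$. The corresponding flow of embedded spheres is smooth on $[-1,0)$, and every time is good. By Lemmas 5(a) and 6,
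$$|H|\le C/R\le1\qquad\text{on }M_t,\quad -1\le t<0.$$
At the tip, $-1/y_0$ is a principal curvature, and Lemma 5(a) gives
$$y_0=S\le CR^{-1}|t|^{l/4}\le|t|^{l/4}.$$
Hence $\max_{M_t}|A|\ge|t|^{-l/4}$. ∎

## References

[BDG] E. Bombieri, E. De Giorgi, E. Giusti, *Minimal cones and the Bernstein problem*, Invent. Math. 7 (1969), 243–268.

[Da] A. Davini, *On calibrations for Lawson's cones*, Rend. Sem. Mat. Univ. Padova 111 (2004), 55–70.

[DP] G. De Philippis, E. Paolini, *A short proof of the minimality of Simons cone*, Rend. Sem. Mat. Univ. Padova 121 (2009), 233–241.

[GS] S.-H. Guo, N. Sesum, *Analysis of Velázquez's solution to the mean curvature flow with a type II singularity*, Comm. Partial Differential Equations 43 (2018), 185–285.

[HV] M. A. Herrero, J. J. L. Velázquez, *A blow-up result for semilinear heat equations in the supercritical case*, unpublished manuscript.

[Hua] J. Huang, *Mean curvature flow converging to an minimizing cone and its Hardt-Simon foliation*, arXiv:2510.11430.

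[Hui] G. Huisken, *Flow by mean curvature of convex surfaces into spheres*, J. Differential Geom. 20 (1984), 237–266.

[LSU] O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Amer. Math. Soc., 1968.

[LZ] T.-K. Lee, X. Zhao, *Closed mean curvature flows with asymptotically conical singularities*, arXiv:2405.15577.

[LW] H. Li, B. Wang, *The extension problem of the mean curvature flow (I)*, Invent. Math. 218 (2019), 721–777.

[Liu] Z. Liu, *Blow up of compact mean curvature flow solutions with bounded mean curvature*, arXiv:2403.16515.

[Ma] C. Mantegazza, *Lecture Notes on Mean Curvature Flow*, Birkhäuser, 2011.

[Sm] K. Smoczyk, *Starshaped hypersurfaces and the mean curvature flow*, Manuscripta Math. 95 (1998), 225–236.

[St] M. Stolarski, *Existence of mean curvature flow singularities with bounded mean curvature*, Duke Math. J. 172 (2023), 1235–1292.

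[SS] M. Stolarski, W.-B. Su, *Existence of Lagrangian mean curvature flow singularities with bounded mean curvature*, arXiv:2611.06248.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[V] J. J. L. Velázquez, *Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 21 (1994), 595–628.

[W] T. Ważewski, *Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires*, Ann. Soc. Polon. Math. 20 (1947), 279–313.
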